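\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\A}{\mathbb A}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\g}{\mathfrak g}
\newcommand{\p}{\mathfrak p}
\newcommand{\kk}{\mathbf k}
\newcommand{\cc}{\mathbf c}
\newcommand{\U}{\mathcal U}
\newcommand{\FF}{\mathcal F}
\newcommand{\EE}{\mathcal E}
\newcommand{\Ga}{\mathcal G}
\newcommand{\He}{\mathcal H}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\GSp}{\mathrm{GSp}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\s}[1]{{}^{\sigma}\!#1}
\newcommand{\mat}[4]{\left[\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right]}

\newtheorem{theorem}{Theorem}[section]
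\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{center}
{\bf\Large A short proof of the algebraicity of critical\\[.5ex]
standard $L$-values for $\GSp_{2n}\times\GL_1$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}\noindent
We give a short proof of the theorem of Horinaga, Pitale, Saha and Schmidt on the
$\Aut(\C)$-equivariance of the critical values of twisted standard $L$-functions of
vector-valued Siegel cusp forms. We start from the same pullback formula, but replace the
theory of vector-valued differential operators by one observation: in the coordinates of the
big cell of $\Sp_{2n}(\C)$, the Lie algebra acts on Fourier expansions through vector fields
with rational coefficients. We also correct a power of $i$ in the statement.
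\end{abstract}

\tableofcontents

\section{Introduction}

Deligne's conjecture predicts that a critical $L$-value, divided by a suitable period, is
algebraic and transforms naturally under $\Aut(\C)$. For standard $L$-functions of
scalar-valued Siegel cusp forms, results of this kind begin with Harris \cite{Ha81} and Sturm
\cite{St}, and were extended by B\"ocherer--Schmidt \cite{BS}, Shimura \cite{Sh00} and others.
Among vector-valued forms, Kozima \cite{Ko} treated certain weights at level one, and Pitale,
Saha and Schmidt \cite{PSS1} treated degree two; see also Liu's work \cite{Liu2} on $p$-adic
interpolation. In arbitrary degree and level there is the following theorem of Horinaga,
Pitale, Saha and Schmidt \cite[Theorems 1.1 and 4.7]{HPSS}, which we reprove here.

\begin{theorem}\label{t:main}
Let $k=k_1\ge\dots\ge k_n\ge n+1$ be integers of equal parity. Let $\Pi$ be a cuspidal
automorphic representation of $\GSp_{2n}(\A)$, unramified outside a finite set of places
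$S\ni\infty$, with $\Pi_\infty$ the holomorphic discrete series of weight
$\kk=(k_1,\dots,k_n)$. Let $F\ne0$ be a nearly holomorphic cusp form of weight $k$ and any
level, with Fourier coefficients in a CM field. Assume that every irreducible constituent
$\Pi'$ of the representation generated by the adelization of $F$ has
$\Pi'_\infty\simeq\Pi_\infty$ and has $\Pi'_p$ isomorphic to a character twist of $\Pi_p$ for
all $p\notin S$.

Let $\chi$ be a primitive Dirichlet character with $\chi(-1)=(-1)^k$ and Gauss sum
$\Ga(\chi)$, and let $r$ be an integer such that
\begin{equation}\label{e:r}
1\le r\le k_n-n,\qquad r\equiv k_n-n\pmod 2,\qquad \chi^2\ne1\ \text{ if }r=1.
\end{equation}
Then the number
\[
D(\Pi,\chi,r;F)=\frac{L^S(r,\Pi\boxtimes\chi)}
{i^{(n+1)k}\,\pi^{nk+nr+r}\,\Ga(\chi)^{n+1}\,\langle F,F\rangle}
\]
satisfies $\sigma(D(\Pi,\chi,r;F))=D(\s\Pi,\s\chi,r;\s F)$ for all $\sigma\in\Aut(\C)$, and it
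lies in a CM field.
\end{theorem}

\begin{remark}\label{r:i}
The arXiv text of \cite{HPSS} has $i^k$ in place of $i^{(n+1)k}$. If $nk$ is even, the two
statements are equivalent. If $nk$ is odd they differ by a factor $\pm i$, and the correction
is necessary. For example, take $n=1$, $k=3$, $r=2$, $S=\{\infty,2\}$, the newform
$F=\eta(4Z)^6$, and $\chi$ of conductor $4$. Complex conjugation fixes $F$, $\chi$ and the
Euler factors, so equivariance forces the normalized value to be real. But
$L^S(2,\Pi\boxtimes\chi)>0$ and $\Ga(\chi)^2=-4$, so with $i^3$ it is non-zero and purely
imaginary. The assertion about CM fields is unaffected.

The condition $\Pi'_\infty\simeq\Pi_\infty$ is assumed in \cite[Theorem 4.7]{HPSS} but is not
listed in the introduction there. Remark \ref{r:infty} shows that it is automatic.
\end{remark}

The pullback formula of \cite{PSS1} exhibits the $L$-value as the eigenvalue on $F$ of an
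integral operator with an arithmetic kernel. To exploit it one must be able to apply it to
$\s F$ as well. The difficulty is therefore to show that $\s F$ is a cusp form of the
\emph{same archimedean type} as $F$, with the conjugate Hecke eigenvalues. In \cite{HPSS} this
is done by writing $F$ as a Lie derivative of a holomorphic form. The equivariance of that
derivative is the outcome of Sections 2 and 3 of that paper, about twenty pages which also
contain results of separate interest. The argument passes through Shimura's operators on
tensor-valued functions, their comparison with the Lie algebra, Fourier expansions in
$\mathrm{Im}(Z)^{\pm1/2}$, and rational forms of generalized Verma modules.

We keep the reduction to holomorphic forms, but choose coordinates in which the equivariance is
evident. For $g\in\Sp_{2n}(\R)$ and $Z=g\cdot i$, the three matrices
\[
2\pi iZ,\qquad (4\pi\,\mathrm{Im}\,Z)^{-1},\qquad J(g,i)
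\]
are the standard big-cell coordinates of a fixed two-sided translate of $g$ in $\Sp_{2n}(\C)$.
The big cell and its left-invariant vector fields are defined over $\Q$. Hence these vector
fields commute with the action of $\Aut(\C)$ on Fourier coefficients, and none of them has to
be computed. A second simplification is that the kernel is symmetric in its two variables. The
theorem then follows by contracting it with two linear forms in either order. This replaces the
spectral expansion of \cite[\S4]{HPSS}, a method which goes back to Garrett \cite{Ga} and
\cite[Appendix]{BS}.

The rationality of the Lie algebra action is not new as a statement. The closest formulation we
know is due to Horinaga and Kakuhama \cite[\S3.3]{HK}, who deduce it from Shimura's theorem on
tensor-valued operators \cite[Theorem 14.12]{Sh00} and the comparison in
\cite[Proposition 2.5]{HPSS}. Geometric versions, based on the Gauss--Manin connection, are due
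to Harris \cite{Ha86} and Liu \cite{Liu1}. Our coordinates are a variant of Harish-Chandra's
decomposition, and Fonseca \cite[\S6]{Fo} uses left-invariant vector fields on $\Sp_{2n}(\C)$
to describe the higher Ramanujan equations. What is offered here is a proof of
Theorem \ref{t:main} that needs neither the tensor-valued operators nor the geometry.

Besides textbook facts, the proof quotes two results: Shimura's reciprocity law for
\emph{holomorphic} forms (Theorem \ref{t:hol}), and the properties of the Eisenstein series
from \cite{PSS1} on which \cite{HPSS} is also built (Theorem \ref{t:PSS}). It uses no result of
\cite{HPSS} or \cite{HK}.

\subsection{Notation}

Put $G=\Sp_{2n}$, $\g_\Q=\mathfrak{sp}_{2n}(\Q)$ and $\g=\g_\Q\otimes\C$. Scalars stand for
scalar matrices where appropriate. The principal congruence subgroups of $G(\Z)$ and
$G(\hat\Z)$ are $\Gamma(N)$ and $K(N)$. We identify the maximal compact subgroup
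$K_\infty\subset G(\R)$ with $U(n)$ by $\mat AB{-B}A\mapsto A+iB$, and put
$\p_-=\{\mat u{-iu}{-iu}{-u}:u\in\Sym_n(\C)\}$. Let $L(\kk)$ be the irreducible $\g$-module
containing a $U(n)$-highest weight vector of weight $\kk$ killed by $\p_-$. As a $\g$-module,
$\Pi_\infty$ is the sum of $L(\kk)$ and its dual, and the weights of the dual are negative.

For $Z$ in the Siegel upper half space $\HH_n$ and $g=\mat ABCD$, write $Y=\mathrm{Im}\,Z$,
$J(g,Z)=CZ+D$ and $(f|_\rho g)(Z)=\rho(J(g,Z))^{-1}f(gZ)$. We write $|_k$ when $\rho=\det^k$,
and use the same formula for $g\in\GSp_{2n}(\Q)^+$. Put $\phi_F(g)=(F|_kg)(i)$ for
$g\in G(\R)$. If $F$ has level $N$, its adelization $\Phi_F$ is the extension of $\phi_F$ to
$\GSp_{2n}(\A)$ that is left invariant under $\GSp_{2n}(\Q)\R_{>0}$ and right invariant under
the elements of $\GSp_{2n}(\hat\Z)$ congruent to $\diag(1,*)$ modulo $N$.

A function on $\HH_n$ is nearly holomorphic if it is a polynomial in the entries of $Y^{-1}$
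with holomorphic coefficients; the slash operators preserve this property. A form in the space
$N_k(\Gamma(N))$ of nearly holomorphic modular forms has an expansion
\begin{equation}\label{e:fourier}
F(Z)=\sum_{h\ge0}P_h\big((4\pi Y)^{-1}\big)\,e^{2\pi i\,\tr(hZ)},
\end{equation}
with $h$ in a lattice of $\Sym_n(\Q)$ and polynomials $P_h$ of bounded degree. It is a cusp
form if $\phi_F$ is a cuspidal automorphic form. Applying $\sigma\in\Aut(\C)$ to the
coefficients of the $P_h$ defines $\s F$, a priori as a formal series. Complex conjugation
gives $\bar F(Z)=\overline{F(-\bar Z)}$. The Petersson product is divided by the volume and is
linear in the first variable; it satisfies
$\langle\bar F_1,\bar F_2\rangle=\langle F_2,F_1\rangle$.

An element $x\in G(\A_f)$ acts on a form of level $N$ by $xf=f|\gamma^{-1}$, where
$\gamma\in G(\Q)\cap xK(N)$. On $G(\R)$ this is a left translation, so it commutes with $\g$
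and preserves Petersson products. Given $\sigma$, define $\tau\in\hat\Z^\times$ by
$\sigma(\zeta)=\zeta^\tau$ for all roots of unity $\zeta$. For a symplectic matrix $x$ over
$\A_f$ of any degree, put $x_\tau=\mat\tau001x\mat\tau001^{-1}$.

\section{The Lie algebra action on Fourier expansions}

In this section we let $\g$ act on formal Fourier series, and then identify this action with
the usual one on automorphic forms.

\subsection{Coordinates on the big cell}

Let $\Omega\subset G$ be the open subvariety of matrices $\mat ABCD$ with $\det D\neq0$. The
functions
\[
z=BD^{-1},\qquad w=C\,{}^t\!D,\qquad a=D
\]
identify $\Omega$ with $\Sym_n\times\Sym_n\times\GL_n$ over $\Q$. The inverse map is
$(z,w,a)\mapsto\mat1z01\mat10w1\mat{{}^ta^{-1}}00a$. Put $R=\Q[w,a,\det(a)^{-1}]$, and let
$\FF$ be the space of all formal sums
\[
f=\sum_{h\in\Sym_n(\Q)}P_h(w,a)\,e^{\tr(hz)},\qquad P_h\in R\otimes\C .
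\]
The group $\Aut(\C)$ acts on $\FF$ through the coefficients of the $P_h$.

\begin{lemma}\label{l:rational}
Left-invariant vector fields, applied term by term, make $\FF$ a $\g$-module. We have
$\s{(uf)}=u(\s f)$ for all $u\in\U(\g_\Q)$, $f\in\FF$ and $\sigma\in\Aut(\C)$.
\end{lemma}

\begin{proof}
The left-invariant vector field of $X\in\g_\Q$ is regular and defined over $\Q$. On $\Omega$ it
is therefore a combination of the $\partial/\partial z_{ij}$, $\partial/\partial w_{ij}$,
$\partial/\partial a_{ij}$ with coefficients in $R[z]$. Left multiplication by $\mat1b01$ is
$(z,w,a)\mapsto(z+b,w,a)$, so these coefficients do not involve $z$. Hence $X$ preserves
$R\,e^{\tr(hz)}$ for every rational $h$, which gives both assertions.
\end{proof}

\subsection{Restriction to the real group}

Let $\FF_0$ consist of the finite sums $\sum_jP_j(w,a)f_j(z/2\pi i)$, where $P_j\in R$ and
$f_j$ is holomorphic on $\HH_n$ and periodic under a lattice of $\Sym_n(\Q)$. These are
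holomorphic functions on the connected open set
$\Omega^+=\{z\in2\pi i\,\HH_n\}\subset\Omega(\C)$. Their Fourier series may be differentiated
term by term, so $\FF_0$ is a submodule of $\FF$. For $g\in G(\R)$ put
\[
\iota(g)=\begin{bmatrix}2\pi i&0\\0&1\end{bmatrix}g\,\cc,\qquad
\cc=\begin{bmatrix}-i/4\pi&i\\1/4\pi&1\end{bmatrix}.
\]
The outer factors have multipliers $2\pi i$ and $(2\pi i)^{-1}$, so $\iota(g)\in G(\C)$.

\begin{lemma}\label{l:restrict}
The point $\iota(g)$ lies in $\Omega^+$. With $Z=g\cdot i$, its coordinates are
\[
z=2\pi iZ,\qquad w=(4\pi Y)^{-1},\qquad a=J(g,i).
\]
The map $f\mapsto f\circ\iota$ is injective on $\FF_0$, and
$(Xf)\circ\iota=(\cc X\cc^{-1})(f\circ\iota)$ for $X\in\g$.
\end{lemma}

\begin{proof}
Let $g=\mat ABCD$ and $J=Ci+D$. Multiplying out,
\[
\iota(g)=\begin{bmatrix}*&2\pi i(Ai+B)\\ \bar J/4\pi&J\end{bmatrix}.
\]
Since $Y^{-1}=\bar J\,{}^t\!J$, this gives the coordinates. We have
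$\iota(gg')=\iota(g)\,\cc^{-1}g'\cc$. Differentiating in $g'$ proves the last formula when
$\cc X\cc^{-1}$ is real, and both sides are $\C$-linear in $X$ because $f$ is holomorphic. If
$f\circ\iota=0$, it follows that $uf$ vanishes at $\iota(1)$ for all $u\in\U(\g)$. So the
Taylor series of $f$ at that point is zero, and $f=0$.
\end{proof}

From now on we regard elements of $\FF_0$ as functions on $G(\R)$. For $F$ as in
\eqref{e:fourier}, the lemma gives
\begin{equation}\label{e:phi}
\phi_F=\det(a)^{-k}\sum_hP_h(w)\,e^{\tr(hz)}\in\FF_0 .
\end{equation}
Thus the action of $\Aut(\C)$ on $\FF$ extends the action $F\mapsto\s F$.

The two actions of $\g$ on $\FF_0$ differ by the automorphism $\mathrm{Ad}(\cc)$, so they have
the same submodules. We always write the action of Lemma \ref{l:rational}. To recognize
$L(\kk)$ in terms of it, note that
\[
\cc^{-1}\mat AB{-B}A\cc=\mat{A+iB}00{A-iB},\qquad
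\cc^{-1}\mat u{-iu}{-iu}{-u}\cc=\mat00{-u/2\pi}0 .
\]
Hence an irreducible submodule of $\FF_0$ is a copy of $L(\kk)$ exactly when it contains a
vector $v\ne0$ with
\begin{equation}\label{e:hw}
\mat b0y{-{}^tb}v=\Big(\sum_jk_jb_{jj}\Big)v
\qquad\text{for all upper triangular }b\in M_n(\Q)\text{ and all }y\in\Sym_n(\Q).
\end{equation}
Right multiplication by $\mat10y1$ is $(z,w,a)\mapsto(z,w+ay\,{}^ta,a)$. Therefore any $v$
satisfying \eqref{e:hw} is independent of $w$.

\section{Nearly holomorphic Siegel cusp forms}

We now transfer the reciprocity law from holomorphic to nearly holomorphic cusp forms. All cusp
forms are taken with respect to some congruence subgroup.

\subsection{Holomorphic forms}

The following is a standard form of the $q$-expansion principle. See \cite[\S10]{Sh00}, in
particular Lemma 10.5 and its proof, and compare \cite[Theorem 4.2.3]{BHR}, which plays the
corresponding role in \cite{HPSS}.

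\begin{theorem}[Shimura]\label{t:hol}
Let $(\rho,W)$ be a finite-dimensional algebraic representation of $\GL_n$ over $\Q$, and let
$f:\HH_n\to W\otimes\C$ be a holomorphic cusp form of weight $\rho$. Applying
$\sigma\in\Aut(\C)$ to its Fourier coefficients gives a holomorphic cusp form $\s f$ of weight
$\rho$, and $\s{(xf)}=x_\tau(\s f)$ for all $x\in G(\A_f)$.
\end{theorem}

In our coordinates it reads as follows.

\begin{lemma}\label{l:hol}
Let $v\in\FF_0$ be a cusp form on $G(\R)$ that is independent of $w$. Then so are $\s v$ and
$xv$ for $x\in G(\A_f)$, and $\s{(xv)}=x_\tau(\s v)$.
\end{lemma}

\begin{proof}
Let $\GL_n$ act on $\Q[a,\det(a)^{-1}]$ by $(\rho(b)P)(a)=P(b^{-1}a)$. This action is locally
finite. So the holomorphic function $f(Z)=v(2\pi iZ,\,\cdot\,)$ takes values in $W\otimes\C$
for some finite-dimensional subrepresentation $W$, and every periodic holomorphic
$W\otimes\C$-valued function arises in this way. By Lemma \ref{l:restrict},
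\[
v(g\kappa)=\big((f|_\rho g)(i)\big)\big(J(\kappa,i)\big)\qquad(g\in G(\R),\ \kappa\in K_\infty).
\]
Taking $\kappa=1$, we see that left translation of $v$ corresponds to the slash action on $f$.
Since $U(n)$ is Zariski dense in $\GL_n$, the right $K_\infty$-translates of $v$ span the same
space as the components of $g\mapsto(f|_\rho g)(i)$. So $v$ is a cusp form if and only if $f$
is. The correspondence $v\leftrightarrow f$ visibly commutes with $\sigma$, and
Theorem \ref{t:hol} applies.
\end{proof}

\subsection{Conjugation preserves the archimedean type}

Let $V$ be the space of nearly holomorphic cusp forms $F$ of weight $k$, of all levels, for
which $\U(\g)\phi_F$ is a sum of copies of $L(\kk)$. It is stable under $F\mapsto F|_k\gamma$
for $\gamma\in\GSp_{2n}(\Q)^+$, since up to a scalar this is a left translation of $\phi_F$.

\begin{proposition}\label{p:key}
If $F\in V$ and $\sigma\in\Aut(\C)$, then $\s F\in V$, and $\s{(xF)}=x_\tau(\s F)$ for all
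$x\in G(\A_f)$.
\end{proposition}

\begin{proof}
The module $\U(\g)\phi_F\subset\FF_0$ consists of cusp forms. By the definition of $V$ we can
write
\[
\phi_F=\sum_ju_jv_j\qquad\text{(a finite sum)},
\]
where each $v_j\in\U(\g)\phi_F$ satisfies \eqref{e:hw} and generates an irreducible module.
Absorbing complex scalars into the $v_j$, we may take $u_j\in\U(\g_\Q)$. By
Lemma \ref{l:rational},
\[
\s{(\phi_F)}=\sum_ju_j(\s v_j).
\]
By Lemma \ref{l:hol} the right side is a cusp form in $\FF_0$. In view of \eqref{e:phi}, $\s F$
is therefore a nearly holomorphic cusp form, with lift $\s{(\phi_F)}$.

By Lemma \ref{l:rational} again, $\sigma$ permutes the $\g$-submodules of $\FF$, respecting
inclusions, and it preserves the equations \eqref{e:hw}. So each $\s v_j$ generates a copy of
$L(\kk)$, and $\s F\in V$. Finally, $G(\A_f)$ commutes with the $u_j$, so
\[
\s{(x\phi_F)}=\sum_ju_j\,\s{(xv_j)}=\sum_ju_j\,x_\tau(\s v_j)=x_\tau\,\s{(\phi_F)}.\qedhere
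\]
\end{proof}

\section{Critical values of \texorpdfstring{$L$}{L}-functions}

Fix $S$, $\chi$ and $r$ as in Theorem \ref{t:main}. At a prime $p\notin S$ dividing the
conductor of $\chi$, the Euler factors of $\Pi\boxtimes\chi$ and of its conjugates equal $1$.
We may therefore assume that $S$ contains all such primes. In this section $N$ denotes a
multiple of the conductor whose prime divisors are exactly the primes in $S$.

\subsection{Hecke eigenspaces}

Let $\He$ be the tensor product over $p\notin S$ of the $\Q$-valued Hecke algebras of
$(G(\Q_p),G(\Z_p))$. This commutative algebra acts on $V(N)=V^{K(N)}$, which is
finite-dimensional because the level, $K_\infty$-type and infinitesimal character are fixed. By
the Cartan decomposition each double coset has a diagonal representative. It is therefore
stable under inversion and under conjugation by $\GSp_{2n}(\Z_p)$, in particular under
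$x\mapsto x_\tau$. The first property makes $\He$ act by self-adjoint operators. The second,
with Proposition \ref{p:key} and $K(N)_\tau=K(N)$, shows that $\sigma$ acts on $V(N)$ and
commutes with $\He$. We obtain an orthogonal decomposition into eigenspaces
\begin{equation}\label{e:eigen}
V(N)=\bigoplus_{\lambda:\He\to\R}V(N,\lambda),\qquad \s{V(N,\lambda)}=V(N,\sigma\lambda).
\end{equation}
A character $\lambda$ that occurs has finitely many conjugates, all real. Its values thus
generate a totally real number field $\Q(\lambda)$.

If $b_{p,1},\dots,b_{p,n}$ are the Satake parameters of $\lambda$ at $p$, put
\[
L^S(s,\lambda,\chi)=\prod_{p\notin S}\Big((1-\chi(p)p^{-s})
\prod_{j=1}^n(1-b_{p,j}\chi(p)p^{-s})(1-b_{p,j}^{-1}\chi(p)p^{-s})\Big)^{-1}.
\]
Let $\lambda_\Pi$ be the character by which $\He$ acts on the spherical vector of
$\bigotimes_{p\notin S}\Pi_p$. By the definitions,
$L^S(s,\Pi\boxtimes\chi)=L^S(s,\lambda_\Pi,\chi)$ and $\lambda_{\s\Pi}=\sigma\lambda_\Pi$.

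The level of the form $F$ in Theorem \ref{t:main} may involve primes outside $S$. The next
lemma lets us allow this without removing and restoring their Euler factors, which need not
obviously be finite at $s=r$.

\begin{lemma}\label{l:translates}
For a suitable $N$, the form $F$ of Theorem \ref{t:main} is a finite sum
$\sum_jF_j|_k\gamma_j$ with $F_j\in V(N,\lambda_\Pi)$ and $\gamma_j\in\GSp_{2n}(\Q)^+$.
\end{lemma}

\begin{proof}
A vector of weight $k$ in $\Pi_\infty$ lies in $L(\kk)$, so $F\in V$. Let $M$ be the span of
the right $\GSp_{2n}(\A_f)$-translates of $\Phi_F$. Under restriction to $G(\R)$, translation
by the finite part of $\gamma\in\GSp_{2n}(\Q)^+$ becomes a scalar multiple of $|_k\gamma^{-1}$.
By strong approximation, restriction thus maps $M$ into $V$.

Let $M_0\subset M$ consist of the vectors fixed by $\prod_{p\notin S}G(\Z_p)$ on which $\He$
acts by $\lambda_\Pi$. The module $M$ is a direct sum of finite parts of constituents $\Pi'$.
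Twisting does not change the action of $G(\Q_p)$, so $M_0$ meets every summand non-trivially
and hence generates $M$. Moreover $M_0$ is stable under $\GSp_{2n}(\hat\Z)$. Since
$\GSp_{2n}(\A_f)=\GSp_{2n}(\Q)^+\GSp_{2n}(\hat\Z)$, the vector $\Phi_F$ is a finite sum of
$\GSp_{2n}(\Q)^+$-translates of elements of $M_0$. These elements are fixed by $K(N)$ for a
suitable $N$, and restricting to $G(\R)$ proves the lemma.
\end{proof}

\subsection{The Eisenstein kernel}

Let $\Gamma_0\subset\Sp_{4n}(\Z)$ be defined by $C\equiv0\pmod N$, and
$\Gamma_\infty\subset\Gamma_0$ by $C=0$. For $Z\in\HH_{2n}$, define by analytic continuation in
$s$
\[
E_\chi(Z)=\pi^{n(r+n-k)}\sum_{\gamma=\mat ABCD\in\Gamma_\infty\backslash\Gamma_0}
\chi(\det A)^{-1}\det(\mathrm{Im}\,\gamma Z)^s\det J(\gamma,Z)^{-k}\,\Big|_{s=(r+n-k)/2}.
\]
Reindexing the sum gives
\begin{equation}\label{e:neben}
E_\chi|_k\gamma=\chi(\det A)\,E_\chi\qquad\text{for }\gamma=\mat ABCD\in\Gamma_0 .
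\end{equation}
For $x\in\Sp_{4n}(\hat\Z)$, we define $E_\chi|_kx$ using any element of $\Sp_{4n}(\Z)$
congruent to $x$ modulo $N$. With blocks of size $n$, put
\[
Q=\left[\begin{smallmatrix}1&0&0&0\\0&0&0&1\\0&0&1&1\\1&-1&0&0\end{smallmatrix}\right]
\in\Sp_{4n}(\Z),\qquad
\EE_\chi(Z_1,Z_2)=\Ga(\chi)^n\,(E_\chi|_kQ)\big(\mat{Z_1}00{Z_2}\big).
\]

\begin{theorem}[{\cite[Propositions 6.6, 6.8 and Corollary 6.5]{PSS1}}]\label{t:PSS}
Assume \eqref{e:r}.
\begin{enumerate}
\item The function $E_\chi|_kQ$ is a nearly holomorphic modular form, and
$\s{(E_\chi|_kQ)}=E_{\s\chi}|_kQ_\tau$ for $\sigma\in\Aut(\C)$. Moreover
$\EE_\chi\in N_k(\Gamma(N))\otimes N_k(\Gamma(N))$.
\item There is $c_0\in\Q^\times$, depending only on $\kk$, $r$ and $N$, such that every
non-zero $F\in V(N,\lambda)$ satisfies
$\langle\EE_\chi(\,\cdot\,,Z_2),F\rangle=C(\lambda,\chi)\bar F(Z_2)$, where
\begin{equation}\label{e:C}
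C(\lambda,\chi)=\frac{c_0\,i^{nk}\,\pi^{n(r+n-k)}\,\Ga(\chi)^n\,L^S(r,\lambda,\chi)}
{L^S(r+n,\chi)\prod_{j=1}^nL^S(2r+2j-2,\chi^2)} .
\end{equation}
In particular, the continuation of $L^S(s,\lambda,\chi)$ is finite at $s=r$.
\end{enumerate}
\end{theorem}

The classical description of the series used above is recalled in \cite[\S1]{PSS2}. The constant
$c_0$ absorbs the factor $\pi^{n(n+1)/2}/\mathrm{vol}(G(\Z)\backslash G(\R))$, which is
rational by Siegel's volume formula. In \cite{PSS1}, part 2 is stated for a form coming from a
single irreducible cuspidal representation. The version above follows by additivity, because
the components of $\Phi_F$ in an irreducible decomposition all have weight $k$, level $N$,
archimedean type $\kk$ and Hecke character $\lambda$.

We shall use the elementary relation
\begin{equation}\label{e:gauss}
\sigma(\Ga(\psi))=\s\psi(\tau)^{-1}\,\Ga(\s\psi)
\end{equation}
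for Dirichlet characters $\psi$, where $\tau$ is reduced modulo the conductor.

\begin{lemma}\label{l:kernel}
We have $\s{\EE_\chi}=\EE_{\s\chi}$ and $\EE_\chi(Z_1,Z_2)=\EE_\chi(Z_2,Z_1)$.
\end{lemma}

\begin{proof}
A lattice contains only finitely many $h\ge0$ with given diagonal blocks, so restriction to
$\HH_n\times\HH_n$ commutes with $\sigma$. Since $Q_\tau=\diag(1,\tau,1,\tau^{-1})Q$, equation
\eqref{e:neben} gives $E_{\s\chi}|_kQ_\tau=\s\chi(\tau)^nE_{\s\chi}|_kQ$. By \eqref{e:gauss}
the factor $\s\chi(\tau)^n$ cancels the one coming from $\Ga(\chi)^n$. This proves the first
claim.

Let $e=\mat0110\in\GL_{2n}(\Z)$ and $\omega=\diag(e,e)$. Then $\omega$ interchanges $Z_1$ and
$Z_2$, with automorphy factor $\det(e)^{-k}=(-1)^{nk}$. The lower half of $Q\omega$ is
$\diag(1,-1)$ times the lower half of $Q$. So $Q\omega Q^{-1}$ lies in $\Gamma_\infty$ and has
$\det A=(-1)^n$. By \eqref{e:neben}, $E_\chi|_kQ\omega=(-1)^{nk}E_\chi|_kQ$, and the two signs
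cancel.
\end{proof}

\subsection{The reciprocity law}

For $\sigma\in\Aut(\C)$, define $\sigma'\in\Aut(\C)$ by
$\sigma'(t)=\overline{\sigma(\bar t)}$. It agrees with $\sigma$ on every CM field. In
particular it has the same $\tau$, and $\sigma'\lambda=\sigma\lambda$ for every $\lambda$
occurring in \eqref{e:eigen}.

\begin{proposition}\label{p:pairing}
Suppose $V(N,\lambda)\ne0$, and put $C=C(\lambda,\chi)$ and $C'=C(\sigma\lambda,\s\chi)$. Let
$F=\sum_jF_j|_k\gamma_j$ with $F_j\in V(N,\lambda)$ and $\gamma_j\in\GSp_{2n}(\Q)^+$. Then
\begin{equation}\label{e:pairing}
\sigma(C)\,\langle\s H,{}^{\sigma'}\!F\rangle=C'\,\sigma(\langle H,F\rangle)
\qquad\text{for all }H\in V.
\end{equation}
\end{proposition}

\begin{proof}
First let $F,H\in V(N,\lambda)$. By \eqref{e:eigen}, $\overline{\s H}\in V(N,\sigma\lambda)$.
Extend the linear forms $\ell_1=\langle\,\cdot\,,F\rangle$ and
$\ell_2=\langle\,\cdot\,,\overline{\s H}\rangle$ arbitrarily from $N_k(\Gamma(N))$ to all
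formal series \eqref{e:fourier}. The map $\s\ell_1=\sigma\circ\ell_1\circ\sigma^{-1}$ is again
$\C$-linear. Theorem \ref{t:PSS} and Lemma \ref{l:kernel} give
\[
(\s\ell_1\otimes1)\,\EE_{\s\chi}=\sigma(C)\,\s{\bar F},\qquad
(1\otimes\ell_2)\,\EE_{\s\chi}=C'\;\s H.
\]
The first equation is $\sigma$ applied to the pullback formula for $F$. The second is the
pullback formula for $\overline{\s H}$, with the variables interchanged. Apply $\ell_2$ to the
first and $\s\ell_1$ to the second. The left sides become equal, so
\[
\sigma(C)\,\langle\s{\bar F},\overline{\s H}\rangle=C'\,\sigma(\langle H,F\rangle).
\]
This is \eqref{e:pairing}, because $\s{\bar F}=\overline{{}^{\sigma'}\!F}$.

Next keep $F\in V(N,\lambda)$ and let $H\in V$ be arbitrary. Averaging $H$ over $K(N)$ commutes
with $\sigma$ by Proposition \ref{p:key}, so it changes neither side of \eqref{e:pairing}. We
may thus assume that $H\in V(N,\mu)$ for some $\mu$. If $\mu\ne\lambda$, both sides vanish by
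\eqref{e:eigen}. So \eqref{e:pairing} holds for all $H$.

Finally, consider the set of $F\in V$ satisfying \eqref{e:pairing} for all $H$. It is closed
under addition. It is stable under $G(\A_f)$, since by Proposition \ref{p:key} neither side
changes when $(H,F)$ is replaced by $(xH,xF)$. It is also stable under $F(Z)\mapsto F(mZ)$ for
$m\in\Q_{>0}$, since this map commutes with $\Aut(\C)$ and multiplies Petersson products by the
rational number $m^{-nk}$. As $G(\Q)$ and the matrices $\diag(m,1)$ generate
$\GSp_{2n}(\Q)^+$, the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
By Lemma \ref{l:translates} we may apply Proposition \ref{p:pairing} with
$\lambda=\lambda_\Pi$ and $H=F$. The Fourier coefficients of $F$ lie in a CM field, so
${}^{\sigma'}\!F=\s F$, and we get
\begin{equation}\label{e:ratio}
\sigma\Big(\frac{C(\lambda,\chi)}{\langle F,F\rangle}\Big)
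=\frac{C(\sigma\lambda,\s\chi)}{\langle\s F,\s F\rangle}.
\end{equation}
If $t\ge2$ and $\psi(-1)=(-1)^t$, the number $L^S(t,\psi)/((\pi i)^t\Ga(\psi))$ is non-zero and
$\Aut(\C)$-equivariant in $\psi$; see \cite[Lemma 5]{Sh76}. By \eqref{e:gauss}, the same holds
for $\Ga(\chi^2)/\Ga(\chi)^2$ as a function of $\chi$. The arguments of the Dirichlet
$L$-values in \eqref{e:C} are at least $2$, have the required parity, and add up to
$(2n+1)r+n^2\equiv k\pmod2$. Hence the denominator of \eqref{e:C} equals
\[
\beta(\chi)\,i^k\,\pi^{(2n+1)r+n^2}\,\Ga(\chi)^{2n+1},
\qquad\text{with }\ \sigma(\beta(\chi))=\beta(\s\chi)\ne0 .
\]
Since $i^{nk-k}=(-1)^{nk}\,i^{-(n+1)k}$, we find
\[
\frac{C(\lambda,\chi)}{\langle F,F\rangle}=\frac{(-1)^{nk}c_0}{\beta(\chi)}\,D(\Pi,\chi,r;F),
\]
and likewise for $(\s\Pi,\s\chi,\s F)$. So \eqref{e:ratio} is the asserted equivariance. It
shows that $D(\Pi,\chi,r;F)$ is fixed by every $\sigma$ that fixes $\Q(\lambda)$, the values of
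$\chi$ and the Fourier coefficients of $F$. All of these lie in one CM field, which therefore
contains $D(\Pi,\chi,r;F)$.
\end{proof}

\begin{remark}\label{r:infty}
We add the standard argument, not used above, showing that the hypothesis
$\Pi'_\infty\simeq\Pi_\infty$ follows from the others. Both $\Pi'_\infty$ and $L(\kk)$ contain
the $K_\infty$-type $\det^k$; for the latter see \cite[Lemma 5.3]{PSS1}. Restricting vectors of
this type to $G(\A)$ gives cuspidal representations $\pi$ and $\pi'$ with the same partial
standard $L$-functions, where $\pi_\infty=L(\kk)$ and $\pi'_\infty\subset\Pi'_\infty$ contains
$\det^k$. By the subquotient theorem, $\pi_\infty$ is the unique constituent containing
$\det^k$ of a principal series induced from characters $\mathrm{sgn}^k|\cdot|^{\nu_j}$,
$1\le j\le n$. It is thus determined by the multiset $\Sigma=\{\pm\nu_j\}$. In the same way
$\pi'_\infty$ is determined by a multiset $\Sigma'$.

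Put $\gamma(s)=\Gamma_\R(1-s)/\Gamma_\R(s)$, and compare the functional equations for
$\pi\boxtimes\chi$ and $\pi'\boxtimes\chi$. By the multiplicativity of the local factors
\cite[Theorem 4]{LR},
\[
q(s)=\prod_{\nu\in\Sigma}\gamma(s+\nu)\Big/\prod_{\nu\in\Sigma'}\gamma(s+\nu)
\]
is a product, over finitely many primes $p$, of rational functions of $p^{-s}$. A zero or pole
of such a factor repeats along a vertical progression, and progressions for different primes
share at most one point. The zeros and poles of $q$ lie in a horizontal strip, so there are
none. Then
\[
\frac{q(s)}{q(s+2)}=\prod_{\nu\in\Sigma}(s+\nu)(s+\nu+1)\Big/
\prod_{\nu\in\Sigma'}(s+\nu)(s+\nu+1)
\]
has none either, that is, $\Sigma\cup(\Sigma+1)=\Sigma'\cup(\Sigma'+1)$ as multisets. Removing
elements of least real part one at a time gives $\Sigma=\Sigma'$. Hence
$\pi'_\infty\simeq L(\kk)$, and $\Pi'_\infty$ is the holomorphic discrete series of weight
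$\kk$.
\end{remark}

\end{document}
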